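# Stationary superradiant and subradiant states in tuned organic molecules at the Franck–Condon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser-induced tuning has produced superradiant and subradiant states in pairs of lifetime-limited organic molecules. These states are hard to keep populated, because only a fraction $\alpha$ of the emission is collective. Here we show theoretically that static tuning and one uniform laser can make collective states of any number of strongly coupled molecules stationary, without a cavity or an ordered array. For $\alpha=0.3$, no Hamiltonian control keeps an isolated pair in its subradiant state more than 52% of the time, whereas one extra molecule gives 59% and twenty give 90%. For $N$ molecules we obtain a subradiant state with infidelity $[2+o(1)](1-\alpha)/(\alpha N)$. We prove that this is asymptotically optimal among rate-equation pumping schemes, and within a factor of two of the optimum over all time-dependent Hamiltonians.

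---

Closely spaced emitters share their excitations and form superradiant and subradiant states [1]. Such states have been resolved in pairs of organic molecules [2, 3], and Lange *et al.* [4] used laser-induced frequency shifts [5] to bring pairs permanently into resonance. Molecules have since been hybridized through a microcavity [6], and pulsed schemes for preparing collective states have been proposed [7]. Sustaining these states is harder. Most decays leave a vibration in one molecule, and subradiance does not suppress them.

For two independently decaying emitters, the stationary population of a single-excitation Bell state cannot exceed $1/2$ [8], and related bounds exist for W states [9]. Strong driving in free space puts one quarter of a pair's population in the subradiant state [10]. Proposals that approach unit fidelity use a high-cooperativity cavity [11] or three-level emitters in a waveguide [12].

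In this work, we show that frequency tuning can replace the photonic structure. Some of the molecules are tuned into a superradiant antenna. A laser excites the antenna and the target together at a two-photon resonance, and the antenna emits quickly, leaving the target excited. The construction works for almost every arrangement of molecules, and a variant entangles nearly all of them. We also prove matching limits that hold at any positions.

Several ingredients come from earlier work. Makarov and Yudson used site-dependent frequencies to make a chosen state an eigenstate [13]. Two-photon pumping with a lossy partner is known from circuit and cavity QED [11, 14], and superradiant decay is known to feed subradiant states [15]. Our limits build on the observation that a Hamiltonian cannot change the spectrum of a density matrix [8, 9]. The new results are the stationary states of disordered, cavity-free clusters and the optimal dependence on $\alpha$ and $N$. All results are analytical.

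**Methods:** We consider $N$ two-level molecules with parallel dipoles, lowering operators $\sigma_i$ and decay rate $\Gamma_0$. Let $0<\alpha<1$ be the Debye–Waller/Franck–Condon factor, and set $\kappa=\alpha\Gamma_0$ and $\gamma=(1-\alpha)\Gamma_0$. The standard master equation [3, 4, 16] is

$$
\dot\rho=-i[H,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\sum_{ij}(\gamma\delta_{ij}+\kappa g_{ij})\Big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\Big).\tag{1}
$$

The real matrix $g$ is positive semidefinite, with $g_{ii}=1$. Write $|0\rangle$ for the ground state, $\hat n=\sum_i\sigma_i^\dagger\sigma_i$ and $S=\sum_i\sigma_i$. Diagonalizing $\kappa g$ gives collective jump operators $L_\mu$. At any positions they obey

$$
\sum_\mu[L_\mu,L_\mu^\dagger]=\kappa(N-2\hat n)\le\kappa N.\tag{2}
$$

For static $H$ the stationary state is unique. Otherwise there would be two with orthogonal supports, but each support is invariant under every $\sigma_i$ and so contains $|0\rangle$.

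Our upper bounds allow any piecewise continuous $H(t)$. Our constructions use only one uniform monochromatic laser and

$$
H_0=\sum_i\omega_i\sigma_i^\dagger\sigma_i+\sum_{i\ne j}J_{ij}\sigma_i^\dagger\sigma_j .
$$

For the constructions, we place the molecules at $s\,\mathbf r_i/k_0$, where $k_0$ is the optical wave number, and take the near-field limit $s\to0$ at fixed shape. We measure $H_0$ in units of $\kappa/s^3$. Then [16]

$$
J_{ij}=\frac{3(1-3\cos^2\theta_{ij})}{4r_{ij}^3}+O(s^2),\qquad g_{ij}=1+O(s^2).
$$

We begin with the pair states $|\pm\rangle=(|eg\rangle\pm|ge\rangle)/\sqrt2$ studied in Ref. [4].

***Result 1 (an isolated pair).*** *Let $N=2$ and $\alpha\le\sqrt3/2$. For every $H(t)$, the long-time average population of either state $|\pm\rangle$ is at most*

$$
\frac12+\frac{\alpha^2}{8(1-\alpha^2)}.\tag{3}
$$

*Proof.* The jump operators can be taken as $\sqrt{\Gamma_\pm}\,(|gg\rangle\langle\pm|\pm|\pm\rangle\langle ee|)$, with $\Gamma_\pm=\Gamma_0\pm\kappa g_{12}$. The purity obeys $\tfrac12\frac{d}{dt}\mathrm{tr}\rho^2=\mathrm{tr}(\rho\mathcal D\rho)$.

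The only off-diagonal terms that can be positive are bounded by $2\Gamma_\pm|\rho_{\pm,gg}||\rho_{\pm,ee}|$. They are outweighed by the terms $-\Gamma_\pm(|\rho_{\pm,gg}|^2+|\rho_{\pm,ee}|^2)$. With $p_\pm$ the populations of $|\pm\rangle$, this leaves

$$
\mathrm{tr}(\rho\mathcal D\rho)\le\Phi(p_+,p_-)=\sum_\pm\Gamma_\pm p_\pm(1-2p_\pm-p_\mp).
$$

The function $\Phi$ is concave, because $16\Gamma_+\Gamma_-\ge4\Gamma_0^2$. The purity is bounded, so Jensen's inequality gives $\Phi\ge0$ at every limit point of the time-averaged populations.

Suppose one state, with decay rate $a$, has average population $\tfrac12+\delta$ with $\delta>0$. Let the other have rate $b$ and average population $y$. Since $a+b=2\Gamma_0$ and $b-\Gamma_0\le\kappa$,

$$
0\le\Phi\le-a\delta+\kappa y-2by^2\le-a\delta+\frac{\kappa^2}{8b}.
$$

Equation (3) follows from $ab\ge\Gamma_0^2-\kappa^2$. ∎

To go beyond this limit we pump a two-excitation eigenstate $|B\rangle$ of $H_0$, with energy $E_B$. Let the eigenstates $a$ have energies $E_a$ and excitation numbers $n_a$. We call $B$ *resolved* if two conditions hold at $s=0$:

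- (a) The numbers $E_a-n_aE_B/2$ are all distinct, except for the coincidence of $|0\rangle$ and $|B\rangle$.
- (b) The two-photon amplitude $T=\langle B|S^\dagger(E_B/2-H_0)^{-1}S^\dagger|0\rangle$ is nonzero.

For each single-excitation eigenstate $k$, define its feeding and decay rates

$$
R_k=\kappa|\langle k|S|B\rangle|^2+\gamma\sum_i|\langle k|\sigma_i|B\rangle|^2,\qquad
\Gamma_k=\gamma+\kappa|\langle0|S|k\rangle|^2 .
$$

The decay rate of $B$ is $\Gamma_B=\sum_kR_k$.

***Lemma 1 (pumping).*** *Let $B$ be resolved, and fix a two-photon Rabi frequency $\Omega_2>0$. The laser can be chosen so that, up to an error $O(s^{3/2})$, the stationary state is supported on $0$, $B$ and the states $k$, with populations*

$$
p_0:p_B:p_k=\Big(1+\frac{\Gamma_B^2}{\Omega_2^2}\Big):1:\frac{R_k}{\Gamma_k}.\tag{4}
$$

*The only remaining coherence is between $0$ and $B$, and it vanishes as $\Omega_2\to\infty$.*

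*Proof.* Choose the laser frequency $E_B/2+\vartheta w^2$, using the exact $E_B$ at the given $s$. Choose the amplitude $w$ so that $2w^2|T|=s^3\Omega_2/\kappa$. The rotating-frame Hamiltonian is

$$
h+w(S+S^\dagger)-\vartheta w^2\hat n,\qquad h=H_0-E_B\hat n/2.
$$

By (a), the distinct eigenvalues of $h$ remain separated as $s\to0$. Degenerate perturbation theory [17] gives a unitary $1+O(w)$ that makes this Hamiltonian block diagonal in the eigenspaces of $h$, with the form $h+w^2h_2+O(w^3)$. The only block larger than $1\times1$ is spanned by $0$ and $B$. There $h_2$ has off-diagonal element $T$, and we choose $\vartheta$ to make its diagonal elements equal.

In our units the dissipator is $O(s^3)$, so the off-block elements of the stationary state are $O(s^3)$. Dividing the block part of Eq. (1) by $s^3$ gives $\mathcal L_{\rm eff}\rho=O(w)$. Here $\mathcal L_{\rm eff}$ consists of the decay rates between eigenstates and a resonant drive $\Omega_2$ between $0$ and $B$, whose coherence decays at rate $\Gamma_B/2$.

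We now solve $\mathcal L_{\rm eff}\rho=0$. Every excited state decays at a rate of at least $\gamma$. Working downward from the highest state, all states with two or more excitations are therefore empty, except $B$. The remaining equations give

$$
|\rho_{0B}|=\frac{\Omega_2}{\Gamma_B}|p_0-p_B|,\qquad
\frac{\Omega_2^2}{\Gamma_B}(p_0-p_B)=\Gamma_Bp_B,\qquad
\Gamma_kp_k=R_kp_B .
$$

The kernel of $\mathcal L_{\rm eff}$ is thus one-dimensional and given by Eq. (4). The stationary state lies within $O(w)=O(s^{3/2})$ of it. ∎

***Lemma 2 (removing accidental resonances).*** *If every $J_{ij}\neq0$, an arbitrarily small change of the $\omega_i$ makes every two-excitation eigenstate resolved.*

*Proof.* Replace $\omega_i$ by $\omega_i+t\nu_i$, with rationally independent $\nu_i$. The eigenvalues and eigenvectors can be chosen real-analytic for all real $t$ [18]. It is enough to verify (a) and (b) for large $t$, because they can then fail only at isolated $t$.

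For large $t$, each eigenstate approaches a configuration $C$ of excited molecules, with energy $t\sum_{i\in C}\nu_i+O(1)$. Let $B$ approach $\{j,k\}$. Rational independence gives (a), except for differences of the form

$$
E_{C\cup\{j,k\}}-E_C-E_{\{j,k\}},\tag{5}
$$

where $C$ is nonempty and contains neither $j$ nor $k$.

Expand in the couplings. The first-order shift vanishes. The second-order shift is additive over excited molecules, because the terms $J_{pq}^2/(\omega_p-\omega_q)$ with both molecules excited cancel in pairs. Neither order contributes to Eq. (5).

At third order, a triangle $\{p,q,r\}$ contributes $c_p/t^2+O(t^{-3})$ if $p$ is its only excited vertex or its only unexcited vertex, where

$$
c_p=\frac{2J_{pq}J_{qr}J_{rp}}{(\nu_p-\nu_q)(\nu_p-\nu_r)} .
$$

Full and empty triangles contribute nothing. For $i\in C$, the triangle $\{i,j,k\}$ therefore contributes $-2c_i$ to the $t^{-2}$ coefficient of Eq. (5). The residue of that coefficient at $\nu_i=\nu_j$ has the form $\sum_l d_l/(\nu_j-\nu_l)$, with $d_k\ne0$. The coefficient is thus a nonzero rational function of $\nu$. Choosing $\nu$ outside the finitely many zero sets proves (a).

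For (b), write $B$ as a real symmetric matrix with zero diagonal, and let $h_1$ be the single-excitation block of $H_0$. The eigenvalue equation says that $h_1B+Bh_1-E_BB$ is diagonal, with entries $2\sum_qJ_{pq}B_{pq}$. Put $u=(1,\dots,1)^{\mathsf T}$ and $y=(E_B/2-h_1)^{-1}u$. Then

$$
T=y^{\mathsf T}Bu=-\tfrac12y^{\mathsf T}(h_1B+Bh_1-E_BB)y=-\sum_{p<q}J_{pq}B_{pq}(y_p^2+y_q^2).\tag{6}
$$

For large $t$, all $y_p$ are $O(1/t)$, and $t^2T\to-8J_{jk}/(\nu_j-\nu_k)^2\ne0$. ∎

We now choose the frequencies. Given real, nonzero amplitudes $\psi_i$ on a group of molecules, set

$$
\omega_i=\omega-\sum_{j\ne i}J_{ij}\,\psi_j/\psi_i ,\tag{7}
$$

where the sum runs over that group (compare Ref. [13]). The group's single-excitation Hamiltonian becomes $\omega+K$, with $K\psi=0$ and

$$
x^{\mathsf T}Kx=-\sum_{i<j}J_{ij}\psi_i\psi_j\,(x_i/\psi_i-x_j/\psi_j)^2 .\tag{8}
$$

We will use the following *joining property*. Suppose the group consists of two parts. Each part, taken alone, has a simple zero eigenvalue and a nonzero amplitude sum. Separate the parts by a large distance $L$, along a direction with $3\cos^2\theta\ne1$.

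Two eigenvalues of $K$ then tend to zero. One is exactly zero, with eigenvector $\psi$. By Eq. (8), the other is at first order a nonzero multiple of the sum of $J_{ij}\psi_i\psi_j$ over pairs in different parts. That sum has exact order $L^{-3}$, while the corrections are $O(L^{-6})$. Hence $\psi$ is a simple eigenvector for large $L$.

***Result 2 (a molecular antenna).*** *Divide the molecules into a target group and an antenna of $M\ge1$ molecules. Let $|\psi\rangle$ be any single-excitation state of the target with real, nonzero amplitudes. Let $|b\rangle$ be the symmetric single-excitation state of the antenna, and define*

$$
R=\gamma+\kappa M,\qquad \Gamma_\psi=\gamma+\kappa\Big(\sum_i\psi_i\Big)^2,\qquad \xi=R/\Gamma_\psi .
$$

*For almost every arrangement and every $\epsilon>0$, there is a static tuning with the following property. For all sufficiently small $s$, one laser gives a stationary state within trace distance $\epsilon$ of*

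$$
\frac{\xi|\psi\rangle\langle\psi|+|0\rangle\langle0|}{1+\xi}\otimes\frac{\xi|0\rangle\langle0|+|b\rangle\langle b|}{1+\xi}.\tag{9}
$$

*Proof.* Apply Eq. (7) separately to $\psi$ and $b$, with centre frequencies that differ by $\Delta$. Call the resulting matrices $K_\psi$ and $K_b$.

We first show that $K_\psi\otimes1+1\otimes K_b$ has a one-dimensional kernel for almost every arrangement. The linear coefficient of its characteristic polynomial is real-analytic on the connected set of distinct positions, so one example suffices.

Choose the overall sign so that $\sum_i\psi_i\ge0$, and list the positive amplitudes first. All proper partial sums are then positive. Adding the molecules one at a time with the joining property makes the kernel of $K_\psi$ one-dimensional. The same construction works for $K_b$. Finally, shrink the antenna until its nonzero eigenvalues exceed $\|K_\psi\|$ in magnitude. This gives the example. Almost every arrangement also has all $J_{ij}\neq0$.

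As $\Delta\to\infty$, sectors with different excitation numbers in the two groups decouple. Three simple eigenvectors of $H_0$ therefore approach $|\psi,0\rangle$, $|0,b\rangle$ and $|B\rangle=|\psi,b\rangle$. The small offset of Lemma 2 changes them arbitrarily little.

In this limit, $B$ decays to $|\psi,0\rangle$ at rate $R$ and to $|0,b\rangle$ at rate $\Gamma_\psi$. These two states decay at rates $\Gamma_\psi$ and $R$, respectively. All other $R_k$ tend to zero, while $\Gamma_k\ge\gamma$. For large $\Omega_2$, Eq. (4) gives the weights $1:1:\xi:\xi^{-1}$, which is Eq. (9).

To meet a given $\epsilon$, choose $\Delta$, the offset, $\Omega_2$ and $s$, in that order. ∎

The target thus has fidelity $R/(R+\Gamma_\psi)$. This tends to one as $M$ grows, for superradiant and subradiant targets alike.

For two or more target molecules, the limiting target state is genuinely multipartite entangled. The only vector in the span of $|0\rangle$ and $|\psi\rangle$ that factorizes across any cut is $|0\rangle$. For a Bell target, the concurrence equals the fidelity.

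The table evaluates Eqs. (3) and (9) for the subradiant state of a pair. It uses the single-molecule value $\alpha=0.3$ and the smallest value fitted in Ref. [4].

| $\alpha$ | Isolated pair, any control | $M=1$ | $M=5$ | $M=20$ | $M=100$ |
|---|---|---|---|---|---|
| 0.30 | $<0.513$ | 0.588 | 0.759 | 0.905 | 0.978 |
| 0.11 | $<0.502$ | 0.529 | 0.618 | 0.776 | 0.930 |

One extra molecule gives fidelity $1/(2-\alpha)$. This exceeds Eq. (3) whenever $4-2\alpha-3\alpha^2>0$, which covers the whole range of Result 1. Three tuned molecules therefore outperform every Hamiltonian control of two.

The antenna can also be made part of the entangled state. Take two clusters of $m$ and $M>m$ molecules, with $N=m+M$ and symmetric states $b_1$ and $b_2$. The state

$$
|\psi\rangle=\big(\sqrt M\,|b_1\rangle-\sqrt m\,|b_2\rangle\big)/\sqrt N
$$

involves every molecule and satisfies $S|\psi\rangle=0$.

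***Result 3 (a subradiant state of all the molecules).*** *Let the clusters be any planar arrangements with dipoles normal to their planes, or almost any three-dimensional arrangements. Separate them sufficiently far along a direction with $3\cos^2\theta\ne1$, and then take $s$ sufficiently small. Static tuning and one laser give a stationary fidelity $\langle\psi|\rho|\psi\rangle$ arbitrarily close to*

$$
F=\frac{\xi}{\xi+2+\beta},\qquad \xi=1+\frac{\kappa(M-m)^2}{\gamma N},\qquad \beta=\frac{\gamma+4\kappa mM/N}{\gamma+\kappa N}.\tag{10}
$$

*For $m=\lceil\sqrt N\rceil$ and fixed $\alpha$,*

$$
1-F=[2+o(1)]\,\frac{1-\alpha}{\alpha N},\tag{11}
$$

*and the entanglement depth is $N-O(\sqrt N)$.*

*Proof.* Apply Eq. (7) to all $N$ molecules. At infinite separation, each cluster has the Hamiltonian

$$
\omega\hat n+\sum_{i<j}J_{ij}(P_{ij}-1-2n_in_j),
$$

where $P_{ij}$ exchanges two molecules and $n_i=\sigma_i^\dagger\sigma_i$.

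In a planar cluster all $J_{ij}>0$. The sum is then negative semidefinite on one excitation, with only the symmetric state in its kernel. It is negative definite on two excitations. Hence $|B\rangle=|b_1,b_2\rangle$ is a simple eigenvector. The analyticity argument of Result 2 extends this simplicity to almost every three-dimensional arrangement.

At large finite separation, $\psi$ is a simple eigenvector by the joining property. Its partner approaches $|b\rangle=(\sqrt m|b_1\rangle+\sqrt M|b_2\rangle)/\sqrt N$. Since $S|B\rangle=\sqrt M|b_1\rangle+\sqrt m|b_2\rangle$, the limiting rates are

$$
R_\psi=\gamma+\frac{\kappa(M-m)^2}{N},\quad R_b=\gamma+\frac{4\kappa mM}{N},\quad \Gamma_\psi=\gamma,\quad \Gamma_b=\gamma+\kappa N,
$$

and all other $R_k$ vanish. Lemmas 1 and 2 give Eq. (10), and Eq. (11) follows.

For the depth, suppose $F>1-\epsilon$ with $\epsilon\le1/3$. Any decomposition of $\rho$ into products over blocks of molecules contains a pure term with fidelity above $1-\epsilon$.

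Assign each set of molecules the weight $W=\sum\psi_i^2$. By the Schmidt decomposition, a state that factorizes between this set and the rest has fidelity at most $\max(W,1-W)$. Every union of blocks therefore has weight below $\epsilon$ or above $1-\epsilon$.

If all blocks had weight below $\epsilon$, adding them one at a time would give a weight in $[\epsilon,2\epsilon)$, which is forbidden. One block thus has weight above $1-\epsilon$. Each molecule has weight at least $m/(MN)$, so this block omits fewer than $\epsilon MN/m$ molecules. ∎

For example, $\alpha=0.3$, $N=100$ and $m=10$ give $F\approx0.92$ and a depth of at least 31.

We finally show that Eq. (11) cannot be improved substantially. In both results below, the positions are arbitrary, $\psi$ is any single-excitation state of the $N$ molecules, and $F=\langle\psi|\rho|\psi\rangle$.

***Result 4 (arbitrary control).*** *For every $H(t)$, every initial state and every $\tau>0$,*

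$$
\frac1\tau\int_0^\tau(1-F)\,dt\ \ge\ \frac{\gamma-1/(2\tau)}{\kappa N+3\gamma}.\tag{12}
$$

*Proof.* Let $\lambda$ be the largest eigenvalue of $\rho$, so that $F\le\lambda$. When $\lambda>1/2$ it is simple, with eigenvector $\phi$, and $\dot\lambda=\langle\phi|\mathcal D\rho|\phi\rangle$.

Write $\rho=\lambda|\phi\rangle\langle\phi|+\rho'$ and $Q=1-|\phi\rangle\langle\phi|$. A jump operator $L$ contributes

$$
\langle\phi|L\rho'L^\dagger|\phi\rangle-\lambda\|QL\phi\|^2
$$

to $\dot\lambda$. The first term is at most $(1-\lambda)\|QL^\dagger\phi\|^2$, and $\|QL^\dagger\phi\|^2=\|QL\phi\|^2+\langle\phi|[L,L^\dagger]|\phi\rangle$. By Eq. (2), the collective channels together contribute at most $\kappa N(1-\lambda)$.

For the independent channels, let $v=\sum_i\|Q\sigma_i\phi\|^2$. The Gram matrix of the vectors $Q\sigma_i^\dagger\phi$ is the sum of a positive matrix of trace $v$ and a diagonal matrix with entries $1-2\langle n_i\rangle$. Its norm is at most $v+1$. These channels contribute at most $\gamma[(1-\lambda)(v+1)-\lambda v]$, so

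$$
\dot\lambda\le(\kappa N+\gamma)(1-\lambda)-\gamma(2\lambda-1)v.\tag{13}
$$

To bound $v$, let $c_n$ be the norm of the $n$-excitation part of $\phi$. Put $z_i=\langle\phi|\sigma_i|\phi\rangle$ and $z^2=\sum_i|z_i|^2$. In $v=\sum_i\|(\sigma_i-z_i)\phi\|^2$, keep only the zero- and one-excitation sectors. The reverse triangle inequality gives

$$
\begin{aligned}
v&\ge(c_1-zc_0)^2+(\sqrt2c_2-zc_1)^2\\
&=c_1^2+z^2c_0^2+(zc_1-c_0-\sqrt2c_2)^2-c_0^2-2\sqrt2c_0c_2\\
&\ge c_1^2-2c_0^2-2c_2^2\ \ge\ 3f-2,
\end{aligned}
$$

where $f=|\langle\psi|\phi\rangle|^2\le c_1^2$. Also $F\le\lambda f+(1-\lambda)(1-f)$. Together these imply $(2\lambda-1)v\ge3F-1-\lambda$. Substituting in Eq. (13) and using $\lambda\ge F$ yields

$$
\dot\lambda\le(\kappa N+3\gamma)(1-F)-\gamma .
$$

The right-hand side is positive whenever $\lambda\le1/2$. The same inequality therefore holds almost everywhere for $\max(\lambda,1/2)$. This function changes by at most $1/2$, and integration gives Eq. (12). ∎

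A sharper limit holds when the lasers address resolved lines. Define a *rate scheme* by an orthonormal basis that contains $\psi$ and whose states have definite excitation numbers. Their populations evolve under the decay rates from Eq. (1), together with arbitrary symmetric laser-induced rates between any pairs of states. The limiting populations of Lemma 1 are of this type, with laser rate $\Omega_2^2/\Gamma_B$.

***Result 5 (the constant 2 is optimal for rate schemes).*** *Every stationary rate scheme satisfies*

$$
1-F\ge\frac{2\gamma}{\kappa N+12\gamma}.\tag{14}
$$

*Proof.* Let $\epsilon=1-F$ and $\mu=\gamma(1-6\epsilon)/(\kappa N)$. If Eq. (14) fails, then $\epsilon<2\mu$ and $\epsilon<1/6$.

Order the excited-state populations as $p_1=F\ge p_2\ge\cdots$, adding zeros if needed. Let $p_0$ be the ground-state population and $q_k=\sum_{j>k}p_j$. We claim that, for $k\le4$,

$$
p_k\ge p_0+q_k\quad\Longrightarrow\quad p_{k+1}\ge\mu/k.\tag{15}
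$$

Let $U$ contain the first $k$ excited states. By hypothesis they are the most populated states, so the net laser flux points out of $U$. The net decay flux into $U$ must therefore be nonnegative.

For collective decay, let $I$ and $O$ be the summed rates into and out of $U$. Equation (2) gives $I-O\le k\kappa N$. The net inward flux is then at most $p_{k+1}I-p_kO\le k\kappa Np_{k+1}$.

For independent decay, let $n$ be the largest excitation number in $U$. The inward flux is at most $\gamma(n+1)q_k$. The decay of $\psi$ gives an outward flux $\gamma(1-\epsilon)$.

If $n>k$, there is a further outward flux. The other $k-1$ members of $U$ cannot occupy all the levels $n,\dots,n-k+1$. Some member with at least $n-k+2$ excitations thus decays entirely out of $U$, with flux at least $\gamma(n-k+2)q_k$.

In either case the net independent flux is at most $\gamma(k+1)\epsilon-\gamma(1-\epsilon)\le-\gamma(1-6\epsilon)$. Adding the two channels proves Eq. (15).

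Now apply Eq. (15) repeatedly. The case $k=1$ gives $p_2\ge\mu$. Since $\epsilon<2\mu$, we have $p_0+q_2<\mu$, and so $p_3\ge\mu/2$. Then $p_0+q_3<\mu/2$, and so $p_4\ge\mu/3$. Finally $p_0+q_4<\mu/6$, and so $p_5\ge\mu/4$. These populations sum to at least $25\mu/12>\epsilon$, a contradiction. ∎

Results 1, 4 and 5 remain valid with pure dephasing. Hermitian jump operators cannot increase the purity or the largest eigenvalue, and in a rate scheme they add only symmetric rates.

**Conclusion:** Static tuning and one laser extend the pair states of Ref. [4] to stationary collective states of any number of molecules. One auxiliary molecule already exceeds the limit for an isolated pair. For $N$ molecules, the smallest sustainable infidelity of a single-excitation state is of order $(1-\alpha)/(\alpha N)$. Its leading coefficient is exactly 2 for rate schemes and lies between 1 and 2 for arbitrary coherent control. These optimality statements concern the state of all $N$ molecules, and not the reduced state of a target group.

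The results are theorems about Eq. (1), and an experiment remains to be done. The constructions neglect dephasing and assume that each frequency can be set separately, which Ref. [4] did not demonstrate within a dense cluster. They also require resolved lines, and we have not bounded how the error constant in Lemma 1 grows with $N$.

As a rough guide, Eq. (6) gives $\Omega_2\approx4|j|\Omega^2/\Delta^2$, where $j$ is the coupling between $\psi$ and $b$, and $\Omega\ll\Delta$ is the single-molecule Rabi frequency. This estimate suggests couplings of a few gigahertz for the three-molecule scheme, compared with the 1 GHz measured in Ref. [4]. A subradiant population above Eq. (3) would show that the third molecule achieves what no Hamiltonian control of the pair can.
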